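# A short proof that strongly scale-invariant virtually polycyclic groups are virtually nilpotent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deré proved, using algebraic hulls, that every strongly scale-invariant virtually polycyclic group is virtually nilpotent. We give a one-page proof of the full theorem. It uses the first properties of polycyclic groups, a pigeonhole argument, and the fact that commuting complex matrices can be triangularized simultaneously.

## 1. Introduction

A finitely generated group $\Gamma$ is *strongly scale-invariant* if it has an injective endomorphism $\varphi$ such that $\varphi(\Gamma)$ has finite index and $\bigcap_{n>0}\varphi^n(\Gamma)$ is finite. Nekrashevych and Pete [NP] asked whether every such group is virtually nilpotent.

**Theorem 1** (Deré [D, Theorem 3.10]). *Every strongly scale-invariant virtually polycyclic group is virtually nilpotent.*

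Write $\operatorname{Fix}(\psi)$ for the subgroup of elements fixed by an endomorphism $\psi$. If $x\in\operatorname{Fix}(\varphi^k)$, then $x=\varphi^{kn}(x)\in\varphi^n(\Gamma)$ for every $n$. So Theorem 1 follows at once from the next statement, which is the one we prove.

**Theorem 2.** *Let $\Gamma$ be a virtually polycyclic group. Suppose that $\Gamma$ has an injective endomorphism $\varphi$ such that $\operatorname{Fix}(\varphi^k)$ is finite for all $k\ge1$. Then $\Gamma$ is virtually nilpotent.*

### Previous proofs

Deré's proof rests on four results about algebraic groups:

- the existence of a $\mathbb Q$-algebraic hull for a finite-index subgroup of $\Gamma$;
- the extension of injective endomorphisms to automorphisms of the hull;
- the description of the Fitting subgroup by the unipotent radical of the hull;
- the rigidity of tori.

It then solves an equation in a rational Mal'cev completion to obtain a fixed point in a larger group. Further lemmas transfer strong scale-invariance to iterates and to this larger group.

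Deré and Pengitore [DP, §7.2] extended the theorem to finitely generated virtually solvable groups of finite abelian ranks, again using algebraic hulls. Wardell [W] gave an elementary proof for the special case $\mathbb Z^n\rtimes\mathbb Z$. The results of [vL] and [HLvL] apply to arbitrary finitely generated groups but need extra hypotheses on $\varphi$. We know of no earlier proof of Theorem 1 that avoids algebraic hulls.

### What is new

The contribution is the proof. It uses no algebraic groups, Lie algebras or Mal'cev completions. It also does not use the linearity of polycyclic groups, the Lie–Kolchin theorem, or Mal'cev's theorem that polycyclic groups are virtually nilpotent-by-abelian. Two changes make this possible.

1. We take a maximal *$\varphi$-invariant* nilpotent normal subgroup $N$, and show that it can be enlarged if $\Gamma/N$ is infinite. This requires looking at only one abelian subgroup of $\Gamma/N$, so commuting matrices suffice.
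2. We push finiteness of the fixed subgroup down to $\Gamma/N$ by counting. This replaces the construction of a fixed point in a larger group.

The idea of using fixed points of iterates is Deré's, and we claim no novelty for the weaker hypothesis of Theorem 2. Step 2 below is the elementary idea behind the rigidity of tori. For a single matrix it corresponds to Wardell's comparison of eigenvalues. The counting lemma is an instance of a standard argument in the theory of twisted conjugacy; see [EM] and [We] for related results on automorphisms.

## 2. Background

We use three textbook facts about a virtually polycyclic group $G$; see [S, Chapter 1] or [R, §5.4]. A subgroup is *fully invariant* if every endomorphism maps it into itself. Such a subgroup is normal.

**(P1)** *Subgroups and quotients of $G$ are virtually polycyclic, hence finitely generated. In particular, every nonempty family of subgroups has a maximal member.*

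**(P2)** *Every injective endomorphism of $G$ has image of finite index.*

Indeed, the image has the same Hirsch length as $G$. (The Hirsch length is the number of infinite factors in a subnormal series whose factors are cyclic or finite.)

**(P3)** *If $G$ is infinite, it has a fully invariant subgroup isomorphic to $\mathbb Z^r$ for some $r\ge1$.*

Indeed, $G$ has a torsion-free polycyclic subgroup of some finite index $n$. The intersection of the finitely many subgroups of index at most $n$ is fully invariant, infinite, torsion-free and polycyclic. Take the last nontrivial term of its derived series.

## 3. The proof

**Lemma.** *Let $\psi$ be an endomorphism of a group $G$, and let $B$ be a finitely generated abelian normal subgroup with $\psi(B)\le B$. If $\psi$ has finitely many fixed points in $G$, then it has finitely many fixed points in $G/B$.*

*Proof.* Put $\delta(g)=g^{-1}\psi(g)$. We have $\delta(g)=\delta(h)$ exactly when $hg^{-1}\in\operatorname{Fix}(\psi)$, so $\delta$ has finite fibres. Its restriction to $B$ is an endomorphism with finite kernel, so $\delta(B)$ has finite index in $B$. Let $S$ be a finite set of representatives for $B/\delta(B)$.

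If the coset $gB$ is fixed, then $\delta(g)\in B$, and for $b\in B$ we have
$$\delta(gb)=b^{-1}\delta(g)\psi(b)=\delta(g)\delta(b).$$
For a suitable $b$, this lies in $S$. Hence every fixed coset meets the finite set $\delta^{-1}(S)$. ∎

**Proof of Theorem 2.** By (P1), choose $N$ maximal among the nilpotent normal subgroups of $\Gamma$ with $\varphi(N)\le N$. Let
$$N=N_1\ge N_2\ge\dots\ge N_{c+1}=1$$
be its lower central series. Each $N_i$ is normal in $\Gamma$ and satisfies $\varphi(N_i)\le N_i$. We also write $\varphi$ for the induced endomorphism of $\Gamma/N$.

Suppose for a contradiction that $\Gamma/N$ is infinite. By (P3), it has a fully invariant subgroup $A\cong\mathbb Z^r$ with $r\ge1$.

**Step 1. For every $k\ge1$, the subgroup $A_k=\{a^{-1}\varphi^k(a):a\in A\}$ has finite index in $A$.**

Apply the Lemma to $\varphi^k$, with $G=\Gamma/N_{i+1}$ and $B=N_i/N_{i+1}$, for $i=c,\dots,1$ in turn. It shows that $\varphi^k$ has finitely many fixed points in $\Gamma/N$. So the endomorphism $a\mapsto a^{-1}\varphi^k(a)$ of $A$ has finite kernel, and its image therefore has finite index.

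**Step 2. A finite-index subgroup of $A$ acts by unitriangular matrices on**
$$V=L\otimes_{\mathbb Z}\mathbb C,\qquad\text{where }L=\bigoplus_{i=1}^c N_i/N_{i+1}.$$

Here $\Gamma$ acts on $L$ by conjugation. Since $N$ acts trivially, we obtain an action $\rho$ of $A$ on $L$ and on $V$.

The endomorphism $\varphi$ induces a linear map $T\colon V\to V$. By (P2), $\varphi(N_i)$ has finite index in $N_i$ for every $i$. So $T$ is surjective, and it is invertible because $d=\dim V$ is finite. The identity $\varphi(gxg^{-1})=\varphi(g)\varphi(x)\varphi(g)^{-1}$ gives
$$T\rho(a)T^{-1}=\rho(\varphi(a))\qquad(a\in A).\tag{1}$$

The operators $\rho(a)$ commute, so they are all upper triangular in some basis of $V$. Their diagonal entries are homomorphisms $\chi_1,\dots,\chi_d\colon A\to\mathbb C^\times$. These are the composition factors of the representation $\rho$, and those of $\rho\circ\varphi$ are the $\chi_j\circ\varphi$. By (1), the two representations are isomorphic. So, by the Jordan–Hölder theorem, $\chi\mapsto\chi\circ\varphi$ permutes the finite set $\{\chi_1,\dots,\chi_d\}$.

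Choose $k\ge1$ with $\chi_j\circ\varphi^k=\chi_j$ for all $j$. Then every $\chi_j$ is trivial on $A_k$, which has finite index by Step 1.

**Step 3. $N$ is not maximal.**

The torsion subgroup of $L$ is finite. So the elements of $A_k$ that act trivially on it form a subgroup of finite index, say $m$, in $A$. This subgroup contains $A^m=\{a^m:a\in A\}$, which is nontrivial and fully invariant in $\Gamma/N$. The preimage $M$ of $A^m$ in $\Gamma$ is therefore normal, satisfies $\varphi(M)\le M$, and strictly contains $N$.

For $a\in A^m$, the operator $\rho(a)-1$ is strictly upper triangular on $V$. A product of $d$ such operators thus maps $L$ into its torsion subgroup, and a product of $d+1$ of them annihilates $L$.

On $N_i/N_{i+1}$, the operator $\rho(gN)-1$ is induced by the commutator map $x\mapsto gxg^{-1}x^{-1}$. Hence taking commutators with $M$ a total of $d+1$ times carries $N_i$ into $N_{i+1}$. Also $[M,M]\le N_1$, since $A$ is abelian. So $M$ is nilpotent, which contradicts the maximality of $N$.

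Thus $\Gamma/N$ is finite, and $\Gamma$ is virtually nilpotent. ∎

This completes the proofs of Theorems 1 and 2.

## 4. Two by-products

The same argument recovers two other results that were proved with algebraic hulls. Nothing above depends on this section.

### Reidemeister numbers

The *Reidemeister number* $R(\psi)$ of an endomorphism $\psi$ of $G$ is the number of classes of the equivalence relation $x\sim g^{-1}x\psi(g)$, for $g\in G$.

**Corollary 3** ([D, Theorem 3.12]). *If a virtually polycyclic group has an injective endomorphism $\varphi$ with $R(\varphi^k)<\infty$ for all $k\ge1$, then it is virtually nilpotent.*

*Proof.* By Theorem 2, it suffices to show that if $\psi$ is an endomorphism of a virtually polycyclic group $G$ with $R(\psi)<\infty$, then $\operatorname{Fix}(\psi)$ is finite. This implication is known (compare [T, §2]). We prove it by induction on the Hirsch length, the case of finite $G$ being trivial.

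Take $B\cong\mathbb Z^r$ as in (P3), and let $\delta$ be as in the Lemma. The induced endomorphism of $G/B$ has finite Reidemeister number. By induction, it fixes only finitely many cosets $g_1B,\dots,g_sB$.

If both $x$ and $g^{-1}x\psi(g)$ lie in $B$, then $g=g_jb$ for some $j$ and some $b\in B$, and
$$g^{-1}x\psi(g)=\bigl(g_j^{-1}x\psi(g_j)\bigr)\,\delta(b).$$
So each class meets at most $s$ cosets of $\delta(B)$ in $B$. Hence $\delta(B)$ has finite index in $B$, and so $\delta$ is injective on $B$. This means that $\operatorname{Fix}(\psi)\cap B=1$, which gives $|\operatorname{Fix}(\psi)|\le s$. ∎

### Groups of finite abelian ranks

A solvable group has *finite abelian ranks* if it has a finite series with abelian factors, each of finite torsion-free rank and of finite $p$-rank for every prime $p$.

For this extension we do use classical structure theory, taken from [LR] and collected in [DP, §2.1]. Let $\Gamma$ be finitely generated and virtually solvable of finite abelian ranks. Then $\Gamma$ is virtually nilpotent-by-abelian, and the intersection of its finite-index subgroups is a divisible abelian group. If that intersection is trivial, then $\Gamma$ is virtually torsion-free.

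**Theorem 4** ([DP, §7.2]). *If such a group $\Gamma$ is strongly scale-invariant, then it is virtually nilpotent.*

*Proof.* The intersection of the finite-index subgroups lies in the finite group $\bigcap_n\varphi^n(\Gamma)$. Being divisible, it is trivial. Pass to a fully invariant subgroup of finite index, as in the proof of (P3). We may then assume that $\Gamma$ is torsion-free and that $N=[\Gamma,\Gamma]$ is nilpotent. The groups $\operatorname{Fix}(\varphi^k)$ remain finite.

Put $A=\Gamma/N$, a finitely generated abelian group. Let $N_i$ consist of the elements of $N$ that have a positive power in the $i$-th term of its lower central series. The $N_i$ form a fully invariant central series of $N$ whose factors are torsion-free of finite rank. Two points in Section 3 need checking.

- The Lemma holds when $B$ is torsion-free abelian of finite rank. In that case $\delta|_B$ is injective, so it satisfies an integer polynomial with constant term $n\ne0$. Hence $\delta(B)\supseteq B^n$, which has finite index in $B$.
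- The map $T$ is still surjective. The groups $\varphi(N_i)\cong N_i$ have the same Hirsch length (now the sum of the torsion-free ranks of the factors), so the image of $\varphi(N_i)$ in $N_i/N_{i+1}$ has full rank.

Steps 1 and 2 and the commutator computation of Step 3 now show that the preimage of some $A^m$ is nilpotent. This preimage has finite index in $\Gamma$. ∎
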